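\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareFontFamily{U}{mathx}{}
\DeclareFontShape{U}{mathx}{m}{n}{<-> mathx10}{}
\DeclareSymbolFont{mathx}{U}{mathx}{m}{n}
\DeclareMathAccent{\widecheck}{0}{mathx}{"71}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\HMR}{\mathit{HMR}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\del}{\partial}
\newcommand{\spinc}{spin\textsuperscript{c}}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
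\DeclareMathOperator{\ind}{ind}

\title{Skein Exact Triangles for Real Monopoles over the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The unoriented skein exact triangle of real monopole Floer homology is extended from $\F_2$ to integral local coefficients, and from links in $S^3$ to links in all closed oriented $3$-manifolds.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{Li22}, J.~Li associated to a $3$-manifold $Y$ with an involution $\iota$ three \emph{real monopole Floer homologies} $\widecheck{\HMR}$, $\widehat{\HMR}$, $\overline{\HMR}$, written collectively as $\HMR^\circ$. The main theorem of \cite{Li23} is an exact triangle for these groups, with coefficients in $\F_2$, for the double branched covers of an unoriented skein triple of links in $S^3$. This paper removes both the restriction on the characteristic and the restriction on the ambient manifold.

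Let $M$ be a compact connected oriented $3$-manifold with an orientation-preserving involution $\iota$, whose boundary is a torus on which $\iota$ acts as $-1$. The involution extends over every Dehn filling. A \emph{real skein triple} $(Y_2,Y_1,Y_0)$ with \emph{exterior} $M$ consists of the fillings along three curves with
\[
\mu_2\cdot\mu_1=\mu_1\cdot\mu_0=\mu_0\cdot\mu_2=-1.
\]
Equivalently, the $Y_i$ are double covers of one closed oriented $3$-manifold, branched along three links that differ in a ball by the unoriented skein moves, and the covers agree outside the ball.

Real Seiberg--Witten moduli spaces do not in general have coherent orientations, so we must say what integral coefficients are. A \emph{twisted group ring} of a group $G$ is a ring $\Z[\tilde G]/([-1]+1)$, where $\tilde G$ is a central extension of $G$ by $\{\pm1\}$. Let
\[
G(Y)\cong\{\pm1\}\times H^1(Y;\Z)^{-\iota^*}
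\]
be the group of components of the real gauge group, and let $b_1^-(Y)$ be its rank. For each real \spinc\ structure $\fs$, determinant lines define a twisted group ring $R(Y,\fs)$ of $G(Y)$. There are groups $\HMR^\circ_\bullet(Y,\fs;A)$ for every left $R(Y,\fs)$-module $A$, and $A=\F_2$ gives Li's groups. Our main result is as follows.

\begin{thm}\label{thm:main}
Let $(Y_2,Y_1,Y_0)$ be a real skein triple, and let $\fs$ be a real \spinc\ structure on its exterior $M$. There are a twisted group ring $R(M,\fs)$ of $G(M)\times\Z$ and embeddings $R(Y_i,\fs_i)\subset R(M,\fs)$, one for each extension $\fs_i$ of $\fs$ to $Y_i$, with the following property. For every left $R(M,\fs)$-module $A$ and every flavour $\circ\in\{\vee,\wedge,-\}$ there is an exact triangle
\[
\begin{tikzcd}[column sep=tiny]
\bigoplus_{\fs_2}\HMR^\circ_\bullet(Y_2,\fs_2;A)\ar[rr]&&\bigoplus_{\fs_1}\HMR^\circ_\bullet(Y_1,\fs_1;A)\ar[dl]\\
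&\bigoplus_{\fs_0}\HMR^\circ_\bullet(Y_0,\fs_0;A).\ar[ul]
\end{tikzcd}
\]
\end{thm}

Each embedding lifts the homomorphism $G(Y_i)\to G(M)\times\Z$ given by restriction and spectral flow. The three maps are weighted counts of real monopoles on the skein cobordisms, the last one followed by an isomorphism. There is no hypothesis on Betti numbers, on Chern classes, or on orientability.

Modulo two the twisting disappears, and we obtain the extension that Li anticipated in \cite[Remark~1.2]{Li23}.

\begin{cor}\label{cor:mod2}
For every real skein triple, the three cobordism maps between the groups $\HMR^\circ_\bullet(Y_i;\F_2)$ form an exact triangle. The same holds with coefficients in any $\F_2[G(M)]$-module.
\end{cor}

If $b_1^-(Y)=0$, then $R(Y,\fs)$ is the group ring $\Z[g]$ of a group of order two. It has two modules $\Z_\pm$ of rank one, and we put $\widetilde{\HMR}(Y,\fs;\Z)=\widecheck{\HMR}_\bullet(Y,\fs;\Z[g])$. If $b_1^-(Y)=1$, the coefficients $\Z_+\oplus\Z_-$ and $\Z[g]$ still make sense after one chooses a fixed point of $\iota$ and a sign for each $\fs$; see Section~\ref{subsec:small}.

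\begin{cor}\label{cor:Z}
Suppose that one member of a real skein triple has $b_1^-=0$; for links in $S^3$, this means that one link has nonzero determinant. Then, for any fixed point in $M$ and any choice of signs, the groups $\HMR^\circ_\bullet(Y_i;\Z_+\oplus\Z_-)$ form an exact triangle, and so do the groups $\widetilde{\HMR}(Y_i;\Z)$.
\end{cor}

The surgery triangle in ordinary monopole Floer homology was proved over $\F_2$ by Kronheimer, Mrowka, Ozsv\'ath and Szab\'o \cite{KMOS}, over $\mathbb Q$ by Lin, Ruberman and Saveliev \cite{LRS}, over $\Z[\sqrt{-1}]$ by Freeman \cite{Freeman}, and over $\Z$ by Qiu and Ye \cite{QY}. In the real theory, Li proved a tilde version of his triangle for links in $S^3$ \cite{Li24}. Triangles for surgery on a pair of knots exchanged by $\iota$ appear in \cite{Li26} and, for real Heegaard Floer homology, in \cite{LO}. These real triangles are all in characteristic two. The use of twisted group rings in the absence of coherent orientations follows Rezchikov \cite{Rez}; for integral coefficients in real Heegaard Floer homology see \cite{Bon}.

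Our proof uses the pentagon of metrics of \cite{KMOS,Li23}, organized as in Bloom's work \cite{Bloom}, and adjusts signs one \spinc\ structure at a time, as in \cite{LRS}. Three further ingredients are needed. First, the real Dirac index on a skein cobordism takes both parities, which forces the extra factor $\Z$ in the coefficient ring. Second, we arrange cancellation only for the lowest pair of conjugate \spinc\ structures on $\CPbar$; the other pairs are removed by new terms in the chain homotopy, using the $2$-torsion of $\mathbb{RP}^\infty$. Third, a family of metrics of positive scalar curvature eliminates the doubly boundary-obstructed strata of \cite{KMOS,Li23}. After that, all the signs that occur are among those computed in \cite{KM}.

\begin{rem}
The twisting cannot be dropped. No coefficient system of rank one over $\Z$ orients all the \spinc\ structures on the skein cobordisms, and links in $S^3$ already require coefficient systems of unbounded rank; see Section~\ref{subsec:sharp}. We make no claim about Floer spectra, or about an integral version of the spectral sequence of \cite{Li24}.
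\end{rem}

\subsection{Organization of sections}
Section~\ref{sec:HMR} sets up the integral theory. Section~\ref{sec:top} describes the skein cobordisms and their metrics, and Section~\ref{sec:ring} constructs $R(M,\fs)$. The main theorem is proved in Section~\ref{sec:proof}. Section~\ref{sec:ex} contains the corollaries and some examples.

\section{Real Monopole Floer Homologies over the Integers}\label{sec:HMR}
All $3$- and $4$-manifolds are connected and oriented, and carry an orientation-preserving involution whose fixed set is nonempty, has codimension two, and meets every boundary component. Metrics are invariant. All \spinc\ structures, configurations and gauge transformations are real in the sense of \cite{Li22}; in particular a gauge transformation satisfies $u\circ\iota=\bar u$. Its component is determined by its cohomology class and its value at one fixed point.

We take from \cite[Sections~6--13]{Li22} the transversality, compactness and gluing theorems for real monopoles, with several ends and in families of metrics, as they are used in \cite{Li23}. They are the real versions of the theorems in \cite{KM}.

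\subsection{Oriented paths}
An \emph{end datum} $x$ on $Y$ consists of a metric, a \spinc\ structure, and a hyperbolic operator $H$ that differs by a term of order zero from the direct sum of the odd signature operator and a Dirac operator, acting on real sections. A gauge representative of a nondegenerate critical point in the blown-up configuration space gives an end datum, by means of its extended Hessian \cite[Section~12.4]{KM}. We call $x$ \emph{split} if $H$ is a direct sum of operators on forms and on spinors.

Let $W$ be a $4$-manifold with end data on its boundary. A \emph{path} $z$ over $W$ is an isomorphism class of \spinc\ structures on $W$ equipped with identifications with the given ones on $\del W$. For critical points this is the usual notion of a $W$-path, since the blown-up configuration spaces are contractible before one divides by the gauge group. A path over $Y$ means a path over $[0,1]\times Y$.

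A path determines a contractible family of Fredholm operators
\[
Q_z=(d^*+d^+)\oplus D_A^++(\text{order zero})
\]
on the manifold $W^*$ with cylindrical ends, asymptotic to the operators $d/dt+H$. For every $W$ in this paper the map $H^1(W)\to H^1(\del W)$ is injective, so the gauge transformations equal to $1$ on $\del W$ form a connected group. Hence the determinant line of $Q_z$ has two well-defined orientations $\pm o$, which we call the \emph{oriented paths} above $z$. Linear gluing gives an associative composition of oriented paths \cite[Section~20.3]{KM}. We write $o'o$ for $o$ followed by $o'$.

The oriented loops at an end datum on $(Y,\fs)$ form a central extension $\tilde G(Y,\fs)$ of $G(Y)$. Its twisted group ring is $R(Y,\fs)$.

\begin{defn}
A \emph{coefficient system} is a functor $\Gamma$ from a category of oriented paths to abelian groups such that $\Gamma(-o)=-\Gamma(o)$.
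\end{defn}

Thus a coefficient system on $(Y,\fs)$ is the same as a left $R(Y,\fs)$-module. The next lemma also holds if a finite-dimensional space is added to the domain of $Q_z$ and counted in $\ind(o)$.

\begin{lem}\label{lem:commute}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item At a split datum $x$, the loop $-1\in G(Y)$ has a preferred orientation $g_x$, and $g_x^2=1$. If $o$ is an oriented path between split data $x$ and $y$, then $g_yo=(-1)^m og_x$, where $m$ is the index of the spinor part of $Q_z$. If there is no incoming end, the same holds with $g_x$ omitted.
\item Let $u$ be a gauge transformation supported in the interior of a compact $3$-manifold $M$ with a fixed metric and \spinc\ structure. For all end data $x$ on closed manifolds containing $M$, the loops given by $u$ have the same index $\ind(u)$. They have orientations $u_x$ such that
\[
u_yo=(-1)^{\ind(u)\ind(o)}\,ou_x
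\]
for every oriented path $o$ from $x$ to $y$ that is a product over $M$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Since $-1$ commutes with $H$, the loop is represented by the invertible operator $d/dt+H$. This orients it, compatibly with composition. The two paths $g_yo$ and $og_x$ are identified by the constant gauge transformation $-1$ on $W$, which acts by $(-1)^m$ on the determinant line of a split operator.

(b) Let $z_s$ be obtained from $z$ by cutting $W^*$ along $\{s\}\times M$ and regluing with $u$. Let $Q_s$ be obtained in the same way from a fixed invertible translation-invariant operator on a reference cylinder. Excision \cite[Section~7.1]{DK} gives isomorphisms of graded lines
\[
\det Q_{z_s}\cong\det Q_z\otimes\det Q_s,
\]
continuous in $s$. Orient $\det Q_s$ continuously in $s$, and define $u_x$ by taking $z$ to be the identity of $x$. For $|s|$ large the excision takes place far out on an end, where it is the excision defining $u_x$ or $u_y$. So $ou_x$ and $u_yo$ are the products of the same two orientations in the two possible orders.
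\end{proof}

\subsection{Chain complexes and cobordism maps}\label{subsec:families}
We treat differentials, cobordism maps and homotopies together. Suppose given $3$-manifolds $Y_i$ indexed by a set of integers, called \emph{levels}, and cobordisms $W_{ij}:Y_i\to Y_j$ for $i>j$, with $W_{ik}=W_{ij}\cup W_{jk}$. For $i-j\le3$, let $P_{ij}$ be a compact family of metrics and regular perturbations on $W_{ij}$, of dimension $i-j-1$. For each intermediate level $j$, the boundary of $P_{ik}$ is to contain a \emph{product face} $P_{ij}\times P_{jk}$ of metrics broken along $Y_j$. The remaining faces are called \emph{free}.

Put $T_{ij}=\R^{i-j}$, so that $T_{ik}=T_{ij}\oplus T_{jk}$. From now on, $T_{ij}$ is added to the domain of $Q_z$ for each path over $W_{ij}$, and $n(z)$ denotes the resulting index. We identify $T_{ij}$ with the tangent space of $\R\times P_{ij}$. We require that near a product face the map
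\begin{equation}\label{eq:face}
(\R\times P_{ij})\times(\R\times P_{jk})\to\R\times P_{ik},\qquad (s,p,s',p')\mapsto(s,\ p\#_{s'-s}\,p'),
\end{equation}
in which $s'-s$ is the length of the neck, preserve orientation.

For critical points $\fa$ on $Y_i$ and $\fb$ on $Y_j$, let $\breve M_z(\fa,\fb)$ be the space of unparametrized trajectories if $i=j$, and the moduli space over $P_{ij}$ if $i>j$. In both cases put $M_z=\R\times\breve M_z$. In \cite[Sections~20 and~22.1]{KM}, an isolated point of $\breve M_z$ or $\breve M_z^{\rm red}$ on a cylinder is assigned an orientation of $Q_z$, using the translation direction and, for reducibles, the normal direction to the boundary. We use the same rules when $i>j$.

Let $\Gamma$ be a coefficient system on the oriented paths over the $Y_i$ and the $W_{ij}$. On each level, let $C^o$ and $C^s$ be the direct sums of the groups $\Gamma(\fa)$ over the interior and the boundary-stable critical points, and let $C^u$ be the direct product over the boundary-unstable ones. Summing $\Gamma(o)$ over isolated solutions gives operators
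\[
D^o_o,\ D^o_s,\ D^u_o,\ D^u_s,\qquad \bar D^s_s,\ \bar D^s_u,\ \bar D^u_s,\ \bar D^u_u,
\]
with components from level $i$ to level $j$ for $0\le i-j\le3$. The barred operators count reducibles. The sums make sense by the usual finiteness results \cite[Section~25.3]{KM}: finitely many isolated solutions join a given pair of critical points, a given $\fa$ is joined to finitely many boundary-stable $\fb$, and a given $\fb$ is reached from finitely many boundary-unstable $\fa$. On $C^s\oplus C^u$, $C^o\oplus C^s$ and $C^o\oplus C^u$ define
\[
\bar D=\begin{pmatrix}\bar D^s_s&\bar D^u_s\\ \bar D^s_u&\bar D^u_u\end{pmatrix},\quad
\check D=\begin{pmatrix}D^o_o&-D^u_o\bar D^s_u\\ D^o_s&\bar D^s_s-D^u_s\bar D^s_u\end{pmatrix},\quad
\hat D=\begin{pmatrix}D^o_o&D^u_o\\ -\bar D^s_uD^o_s&-\bar D^u_u-\bar D^s_uD^u_s\end{pmatrix}.
\]
Put $\bar\Omega=\bar D^2$ and
\begin{align*}
\Omega^o_o&=D^o_oD^o_o-D^u_o\bar D^s_uD^o_s,\\
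\Omega^o_s&=D^o_sD^o_o+\bar D^s_sD^o_s-D^u_s\bar D^s_uD^o_s,\\
\Omega^u_o&=D^o_oD^u_o-D^u_o\bar D^u_u-D^u_o\bar D^s_uD^u_s,\\
\Omega^u_s&=\bar D^u_s+D^o_sD^u_o+\bar D^s_sD^u_s-D^u_s\bar D^u_u-D^u_s\bar D^s_uD^u_s.
\end{align*}
Multiplying out the matrices gives
\begin{equation}\label{eq:squares}
\begin{gathered}
\check D^2=\begin{pmatrix}\Omega^o_o&-\Omega^u_o\bar D^s_u-D^u_o\bar\Omega^s_u\\ \Omega^o_s&\bar\Omega^s_s-\Omega^u_s\bar D^s_u-D^u_s\bar\Omega^s_u\end{pmatrix},\\
\hat D^2=\begin{pmatrix}\Omega^o_o&\Omega^u_o\\ \bar\Omega^s_uD^o_s-\bar D^s_u\Omega^o_s&\bar\Omega^u_u+\bar\Omega^s_uD^u_s-\bar D^s_u\Omega^u_s\end{pmatrix}.
\end{gathered}
\end{equation}

\begin{prop}\label{prop:boundary}
Let $0\le i-j\le3$. The component from level $i$ to level $j$ of each of the eight operators $\Omega^*_*$, $\bar\Omega^*_*$ is $\pm\sum\Gamma(o)$. Here the sum is over those boundary points of the corresponding one-dimensional spaces $\breve M_z$ or $\breve M_z^{\rm red}$ which lie over free faces, $o$ is given by the outward direction, and the sign depends only on which of the eight operators is meant.
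\end{prop}
\begin{proof}
Away from the free faces, a one-dimensional space $\breve M_z(\fa,\fb)$ containing irreducibles has three kinds of boundary points. These are broken solutions with two unobstructed factors; broken solutions with three factors, of which the middle one is boundary-obstructed; and reducibles, when $\fa$ is boundary-unstable and $\fb$ is boundary-stable. The space $\breve M_z^{\rm red}$ has only boundary points with two factors. Each factor may be a trajectory or a solution on a cobordism \cite[Sections~24.6, 24.7, 26.1]{KM}. These points correspond to the monomials in $\Omega^*_*$ and $\bar\Omega^*_*$.

When all factors are trajectories, the boundary orientations are computed in \cite[Section~20]{KM}, and the outcome is the list of signs above \cite[Section~22.1]{KM}. That computation compares two orientations of one path $z$, so it needs neither coherent orientations nor a mod two grading. It uses three facts.
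\begin{enumerate}[label=(\roman*),leftmargin=*]
\item A neighbourhood of the broken solution is parametrized by the neck lengths. In the obstructed case it is the zero set of one function of these, with prescribed signs on the two faces.
\item Gluing of the spaces $M_z$ induces linear gluing on determinant lines.
\item Translating two adjacent factors apart lengthens the neck between them.
\end{enumerate}
Fact (i) comes from the analysis on finite cylinders and holds whatever is attached to their ends \cite[Section~24.7]{KM}. For factors on cobordisms, (iii) is the convention \eqref{eq:face}. Fact (ii) holds with the summands $T_{ij}$ included, because \eqref{eq:face} preserves orientation and the derivative of the equations with respect to a neck length tends to zero as the neck grows. The signs are therefore unchanged. The oriented boundary points of each one-dimensional space sum to zero \cite[Section~21.3]{KM}. Apply $\Gamma$ and sum over $z$.
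\end{proof}

With one level there are no free faces, so $\check D$, $\hat D$ and $\bar D$ are differentials. Their homologies are the groups $\HMR^\circ_\bullet(Y,\fs;A)$. The usual continuation argument, which is the proposition for product cobordisms, shows that they are independent of the metric and the perturbation. For $A=\F_2$ these are the completed complexes of \cite{Li22}.

\subsection{Positive scalar curvature}\label{subsec:psc}
We choose the norm on the space of perturbations large enough to bound $\sup|f|$, for the perturbing function $f$, as well as the constants in the estimates $\|\mathfrak q^0\|_{L^2}\le C(1+\|\Psi\|_{L^2})$ and $\|\mathfrak q^1\|_{L^2}\le C\|\Psi\|_{L^2}$ for the two components of its gradient. This is possible because these quantities are finite for cylinder functions; compare \cite[Section~11.6]{KM}. All perturbations will be small.

We need two examples from \cite[Section~14]{Li22}. On the round sphere $S^3$, the cover of the unknot, we use a perturbation vanishing on the reducibles. The critical points form one tower $\fa_j$, $j\in\Z$. There are two isolated trajectories from $\fa_j$ to $\fa_{j-1}$, and their paths differ by $-1\in G(S^3)$. Up to units, the differentials along the tower with coefficients in $\Z[g]$ are therefore $1\pm g$. Since consecutive differentials compose to zero,
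\begin{equation}\label{eq:alternate}
\text{the differentials along the tower are alternately $1+g$ and $1-g$.}
\end{equation}

On $S=S^1\times S^2$, the cover of the two-component unlink, we use a round product metric. Only the torsion \spinc\ structure has critical points. Its flat connections form a circle with coordinate $\theta\in\R/\Z$; the origin will be chosen in Lemma~\ref{lem:leading}. We perturb by a small positive multiple of $\sin2\pi\theta$, and take all further perturbations much smaller. There are two towers $\fc^\mu_j$, over the maximum ($\mu=1$) and the minimum ($\mu=0$). In both examples we call $j$ the \emph{height}; the boundary-unstable points are those of negative height.

\begin{lem}\label{lem:psc}
Let $Z^*$ have one outgoing end and at most one incoming end, modelled on these examples, and let it carry a compact family of metrics of positive scalar curvature, possibly broken along copies of $S^3$. For small regular perturbations the following hold.
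\begin{enumerate}[label=(\alph*),leftmargin=*]
\item A solution whose incoming limit, if there is one, is boundary-unstable is reducible and has a boundary-unstable outgoing limit.
\item Let $A$ be an isolated solution of the perturbed abelian equation, and let $-d\le0$ be the real $L^2$ index of $D_A^+$. Exactly one solution above $A$ has outgoing height $-1-d$ and, if there is an incoming end, incoming height $-1$.
\end{enumerate}
\end{lem}
\begin{proof}
If the outgoing limit were boundary-stable, the spinor $\Phi$ would decay exponentially on all ends. The Weitzenb\"ock formula would equate
\[
\int|\nabla_A\Phi|^2+\tfrac s4|\Phi|^2+\tfrac12|\Phi|^4
\]
with terms coming from $\mathfrak q^0$ and $\mathfrak q^1$. These are absorbed by the displayed integral, by the Sobolev inequality on each slice, so $\Phi=0$. The same argument without the quartic term applies to the nonzero spinor of a reducible solution in the blow-up. So the outgoing limit is boundary-unstable, which forces the solution to be reducible. For a broken metric, apply this to the pieces in turn.

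For (b), the Dirac operator with the weights that allow the stated asymptotics has index one. A nonzero element of its kernel with a vanishing leading term on some end would lie in a moduli space of negative dimension. So there is no such element, and the kernel is a line.
\end{proof}

\section{The Topology of Real Skein Cobordisms}\label{sec:top}
\subsection{The cobordisms}
Extend $\mu_i$ and $Y_i$ three-periodically. The composite skein cobordism $W_{ij}:Y_i\to Y_j$ has the following description; compare \cite[Section~4]{Li23}. Attach $[j,i]\times[0,1]\times T^2$ to $[j,i]\times M$ along the side $[j,i]\times\{1\}$ of the rectangle. Cut the opposite side into intervals at the half-integers. Collapse the circles of slope $\mu_m$ over the interval containing $m$, and the whole torus over each half-integer. The involution acts as $-1$ on $T^2$.

For $j<m<i$, the $m$th interval gives a sphere $E_m$ of square $-1$. It has a neighbourhood $B_m$, a punctured $\CPbar$ with complex conjugation. We write $V=W_{m+1,m-1}\setminus B_m$.

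In $W_{30}$, an arc joining the intervals $3$ and $0$ gives a copy of $S=S^1\times S^2$. It bounds a neighbourhood $N$ of $E_2\cup E_1$, and we write $U=W_{30}\setminus N$. Let $X=S^1\times B^3$ be the filling of $S$ over a half-disc whose diameter has slope $\mu_0$. Then
\[
U\cup X=[0,3]\times Y_0,\qquad N\cup(-X)=\CPbar.
\]
In the first manifold the core of $X$ is the core of the filling torus of $Y_0$. In the second, $E_2$ and $E_1$ are two coordinate lines, and the core of $X$ is a torus orbit $\gamma$ in the third line $\ell$. The same description applies to every $W_{i,i-3}$.

The manifolds $B_m$, $N$ and $X$ are branched covers of the $4$-ball, so each ordinary \spinc\ structure on them has a unique real structure \cite[Section~3]{Li22}. Let $\ft_k$ be the structure on $\CPbar$ with $c_1=2k+1$. Its restrictions give all structures on $B_m$, and all structures on $N$ that are torsion on $S$. Its real Dirac index is $-d_k$, where $d_k=k(k+1)/2$. For $j<0$, the indices of the paths over these pieces, without parameters, are \cite[Section~5]{Li23}
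\begin{equation}\label{eq:index}
\begin{aligned}
\ind(B_m,\ft_k,\fa_j)&=-1-j-d_k,\\
\ind(N,\ft_k,\fc^\mu_j)&=-1-\mu-j-d_k,\qquad \ind(X,\fc^\mu_j)=-\mu-j.
\end{aligned}
\end{equation}

Fix a metric and a \spinc\ structure $\fs$ on $M$, and consider only end data that agree with them over $M$. The restriction of a path $z$ to $[j,i]\times M$ is the mapping cylinder of an element
\[
r(z)\in G:=G(M),
\]
and $r$ is multiplicative. Let $G_0\subset G$ consist of the elements whose cohomology class vanishes on $\del M$. Each of these is $\pm1$ times a gauge transformation supported in the interior of $M$.

\begin{lem}\label{lem:top}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item We have $G/G_0\cong\Z$. Restriction identifies $G(W_{i,i-1})$ with $G_0$, and $G(Y_i)$ with $G_0$ or $G$. The case $G$ occurs for at most one value of $i$ modulo three.
\item The extensions of $\fs$ to $Y_i$, up to isomorphisms equal to the identity on $M$, form a $\Z$-torsor $\mathcal S_i$. Between end data in the classes $a\in\mathcal S_i$ and $b\in\mathcal S_{i-1}$ there is exactly one path $z(a,b)$ with $r=1$.
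\item For suitable identifications of $\mathcal S_i$, $\mathcal S_{i-1}$ and $\mathcal S_{i-2}$ with $\Z$, the path $z(b,c)z(a,b)$ restricts to $\ft_{a+b+c}$ on $B_{i-1}$. Changing $b$ changes it only inside $B_{i-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
The image of $H^1(M;\mathbb Q)$ in $H^1(T^2;\mathbb Q)$ is a line and consists of anti-invariant classes, so it is also the image of the anti-invariant part. A gauge transformation extends to $Y_i$, uniquely up to homotopy, exactly when its class vanishes on $\mu_i$. This gives (a).

Real line bundles on the torus and on the solid torus are trivial, since $c_1$ vanishes and the quotients are simply connected. So $\mathcal S_i$ is a torsor for $G(T^2)/G(S^1\times D^2)\cong\Z$. The complement of $[i-1,i]\times M$ in $W_{i,i-1}$ is a $4$-ball with a linear involution, over which a structure given on the boundary extends uniquely. This gives (b).

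Changing $a$, $b$ or $c$ by one twists the structure by the Poincar\'e dual of the surface over the corresponding interval. Each of these three surfaces has intersection number $\pm1$ with $E_{i-1}$, and the middle one is $E_{i-1}$ itself.
\end{proof}

\subsection{Two choices of metric}
Give each $Y_i$ a metric that is a flat product $S^1\times D^2$ near the core of the filling torus. Let $s_-$ denote the negative part of the scalar curvature.

\begin{lem}\label{lem:U}
There is a metric on $U^*$ that has a round product end on $S$ and agrees with the product metric of $\R\times Y_0$ outside a slab $[-\delta,\delta]\times Y_0$, for which the integral of $s_-^2$ over the modified slab is as small as we please.
\end{lem}
\begin{proof}
On $S^1\times(B^3(\delta)\setminus0)$ use $d\phi^2+w^4g_{\R^3}$ with $w$ radial. Its scalar curvature is $-8w^{-5}\Delta w$. Take $w=1+m/\rho$ for small $m$, where $\rho$ is the radius, and cut off the second term in the shell $\delta/2\le\rho\le\delta$. Near the origin, replace $w$ by a superharmonic smoothing of its minimum with $3\sqrt{m/\rho}$. This gives a cylindrical end. Negative curvature occurs only in the shell, where it tends to zero with $m$.
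\end{proof}

\begin{lem}\label{lem:family}
There is a family of metrics of positive scalar curvature on $N^*$, parametrized by a closed interval $Q$, with any prescribed round product metric on $S$, which is broken along $\del B_2$ at one end of $Q$ and along $\del B_1$ at the other.
\end{lem}
\begin{proof}
We use the Gromov--Lawson construction \cite{GL}, which opens up a submanifold of codimension at least three into a cylindrical end while keeping the scalar curvature positive. It uses only the normal exponential map, a plane curve, and interpolation of metrics on a small sphere bundle. It can therefore be performed equivariantly \cite[Theorem~2]{Hanke} and uniformly for compact families of metrics and submanifolds \cite[Theorem~3.10]{Walsh}. We keep everything invariant under $T^2$ and $\iota$.

Start with the Fubini--Study metric. At each of the three fixed points of $T^2$, in the same way, introduce a round neck followed by a cap. Move the orbit $\gamma$ along $\ell$, from the cap at $\ell\cap E_1$ to the cap at $\ell\cap E_2$, and open it up. This gives a family of metrics on $N^*$. The cross-section of the end is a flat rotational $S^2$-bundle over a circle. Such metrics form a connected family with positive scalar curvature, so by varying them slowly along the end we reach the prescribed one.

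When $\gamma$ lies in the cap at $\ell\cap E_1$, the adjacent neck separates it from a disc bundle over the opposite line $E_2$. So this neck is $\del B_2$. Prolong the family by letting its length tend to infinity, and do likewise at the other end.
\end{proof}

By symmetry this construction gives the same metric on $B_m$ for both triple composites containing it. We always use that metric on $B_m$, and a metric of positive scalar curvature on $X$.

\section{The Coefficient Ring}\label{sec:ring}
Let $\mathcal P$ be the category whose objects are the end data on the $Y_i$, $i\in\Z$, that extend $\fs$, and whose morphisms are the paths over the $Y_i$ and the $W_{ij}$. The levels $i$ and $i-3$ are kept distinct. Let $\tilde{\mathcal P}$ be the category of oriented paths, with the conventions of Section~\ref{subsec:families}.

\subsection{Construction}
Choose $t\in G$ generating $G/G_0$.

\begin{prop}\label{prop:ring}
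There are a central extension $\Delta$ of $G\times\Z$ by $\{\pm1\}$, an integer-valued function $\nu$ on objects, and a functor $\varphi:\tilde{\mathcal P}\to\Delta$ with $\varphi(-o)=-\varphi(o)$, such that for $o:x\to y$ the element $\varphi(o)$ lies above
\[
\bigl(r(o),\ n(o)+\nu(x)-\nu(y)\bigr).
\]
The elements $(-1,0)$, $(t,0)$ and $(1,1)$ have lifts $g$, $t$ and $\xi$ satisfying
\begin{equation}\label{eq:relations}
g^2=1,\qquad tg=gt,\qquad t\xi=\xi t,\qquad \xi g=-g\xi.
\end{equation}
\end{prop}
\begin{proof}
Invert all morphisms of $\mathcal P$ and of $\tilde{\mathcal P}$, and let $\Pi$ and $\tilde\Pi$ be the automorphism groups of a base object. By Lemma~\ref{lem:top}(b), every object is joined to the base by a zigzag of paths with $r=1$. A choice of such zigzags gives a functor $\tilde{\mathcal P}\to\tilde\Pi$, which preserves $r$ and changes $n$ by terms $\nu(x)-\nu(y)$.

A path over $W_{ij}$ is a composite of paths over the elementary cobordisms, uniquely up to paths over the intermediate $3$-manifolds. Hence $\Pi$ is the fundamental group of a graph of groups. The vertices and edges are the isomorphism classes of extensions of $\fs$ to the $Y_i$ and the $W_{i,i-1}$, with groups $G(Y_i)$ and $G_0$. The same is true of $\tilde\Pi$, with the central extensions of these groups. Vertex groups inject into the fundamental group \cite{Serre}, so $\tilde\Pi\to\Pi$ is a central extension by $\{\pm1\}$. The subgroup $G_0$ is central in $\Pi$. The quotient $\Pi/G_0$ comes from a graph of groups with trivial edge groups and vertex groups $1$ or $\Z$, so it is free.

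The homomorphism $(r,n):\Pi\to G\times\Z$ is onto. Indeed, regluing a filling torus by $v\in G$ gives an isomorphic object and a path to it with $r=v$. Moreover Lemma~\ref{lem:top}(c) gives two paths with $r=1$ and the same ends whose indices differ by $d_1-d_0=1$.

Let $\tilde G_0$ be the preimage of $G_0$ in $\tilde\Pi$. We claim that it commutes with every $\beta\in\tilde\Pi$ such that $r(\beta)=1$ and $n(\beta)=0$. Any element $\beta$ of $\tilde\Pi$ is represented by a closed zigzag through split data whose form parts depend only on the level. The indices of the form parts, and the dimensions of the $T_{ij}$, cancel along such a zigzag. So Lemma~\ref{lem:commute}(a) gives
\begin{equation}\label{eq:g}
\beta g=(-1)^{n(\beta)}g\beta .
\end{equation}
If $r(\beta)=1$, we may reglue the objects of the zigzag one after another so that each arrow has $r=1$. Lemma~\ref{lem:commute}(b) then gives $\beta u=(-1)^{n(u)n(\beta)}u\beta$ for $u$ supported in the interior of $M$. This proves the claim.

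The image of $G_0$ in $G\times\Z$ has the complement $\Z^2$ spanned by $(t,0)$ and $(1,1)$. If $F\subset\Pi$ is the preimage of this complement, then $\Pi=G_0\times F$. Thus $F$ is free and lifts to $\tilde\Pi$, and $\tilde\Pi=\tilde G_0\rtimes F$. By the claim, $F$ acts on $\tilde G_0$ through its quotient $\Z^2$. Take $\Delta=\tilde G_0\rtimes\Z^2$. The relations follow from \eqref{eq:g}.
\end{proof}

We define $R(M,\fs)$ to be the twisted group ring given by $\Delta$. Since $r$ is injective on $G(Y_i)$, the functor $\varphi$ embeds each $R(Y_i,\fs_i)$ in it. We are still free to multiply $\varphi$ by a functor $\mathcal P\to\{\pm1\}$ trivial on $G_0$. By the description of $\Pi/G_0$, such a functor may be prescribed arbitrarily on one path for each edge and on a generator of each nontrivial group $G(Y_i)/G_0$.

\subsection{The choice of signs}
By Lemma~\ref{lem:psc}, there is exactly one isolated solution on $(B_{i-1},\ft_k)$, and its limit is $\fa_{-1-d_k}$. Let $o_k$ be its oriented path. Let $k\ge0$, and let $o$ be an oriented path over $V$ with this limit on $\del B_{i-1}$. The paths $oo_k$ and $oo_{-1-k}$ have the same ends, the same value of $r$ and the same index. Hence
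\begin{equation}\label{eq:sigma}
\varphi(oo_{-1-k})=\sigma_k\,\varphi(oo_k),\qquad\sigma_k=\pm1.
\end{equation}
The sign is unchanged when $o$ is composed with paths over $Y_i$ and $Y_{i-2}$. The action of $G(S^3)=\{\pm1\}$ on the path of $o$ is a composition of this kind. So $\sigma_k$ depends only on $k$ and on the \spinc\ structure on $V$.

\begin{prop}\label{prop:signs}
The signs of $\varphi$ can be changed so that $\sigma_0=-1$ for all $i$ and all \spinc\ structures on $V$. This can be done without changing $\varphi$ on the paths within two given consecutive levels.
\end{prop}
\begin{proof}
We show how to obtain the condition for the levels $(i,i-1,i-2)$ by changing only paths that end below level $i-1$. Fix one object $c$ in each isomorphism class on level $i-2$. Up to paths over $Y_{i-1}$, the paths from level $i-1$ to $c$ are the $z(b,c)$, one for each $b\in\mathcal S_{i-1}$. Every relevant structure on $V$ comes from a pair $(a,c)$. By Lemma~\ref{lem:top}(c), its extensions by $\ft_0$ and $\ft_{-1}$ pass through $b=-a-c$ and $b-1$. If we multiply $\varphi$ on $z(b,c)$ by $\epsilon(b)$, the condition becomes
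\[
\epsilon(b)\epsilon(b-1)=-\sigma_0(-b-c,\,c)\qquad(b\in\Z).
\]
This recursion has exactly two solutions $\pm\epsilon$.

If $G(Y_{i-2})=G_0$, the $z(b,c)$ represent distinct edges, and either solution is allowed. If $G(Y_{i-2})=G$, composition with the loop $t$ at $c$ translates $b$ and preserves the system of equations. It therefore multiplies $\epsilon$ by a constant sign. We multiply $\varphi$ on that loop by the same sign, and again obtain a functor.

The symmetric argument changes only paths that start above level $i-1$. Beginning from the two given levels, proceed inductively in both directions. Each path is affected by finitely many steps.
\end{proof}

\section{Proof of the Exact Triangle}\label{sec:proof}
Fix $\varphi$ as in Proposition~\ref{prop:signs}, a module $A$, and a flavour. Let $\Gamma$ be the coefficient system on $\tilde{\mathcal P}$ that assigns $A$ to every object and lets $o$ act by $\varphi(o)$. All metrics and perturbations are chosen three-periodically. Let $(C_i,\del)$ be the Floer complex on level $i$, summed over the extensions of $\fs$. Only finitely many extensions have critical points, and the non-torsion ones have no reducibles.

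\subsection{Homological algebra}
We use the signed form \cite[Lemma~7.1]{KM11} of \cite[Lemma~4.2]{OS}.

\begin{lem}\label{lem:detect}
Let $f:C_i\to C_{i-1}$ and $H:C_i\to C_{i-2}$, $i\in\Z$, satisfy $\del f+f\del=0$ and $\del H+H\del+ff=0$. If $fH+Hf:C_i\to C_{i-3}$ is a quasi-isomorphism for every $i$, then the maps induced by $f$ on homology form an exact sequence.
\end{lem}

We shall construct an operator $D=\del+f+H+J$ as in Section~\ref{subsec:families}, whose four terms lower the level by $0$, $1$, $2$ and $3$. It suffices to show that the components of $D^2$ lowering the level by at most two vanish, and that the next component
\[
L=\del J+J\del+fH+Hf
\]
is a quasi-isomorphism. Each $P_{i,i-1}$ is a point, so $\del f+f\del=0$ by Proposition~\ref{prop:boundary}.

\subsection{The first homotopy}\label{subsec:first}
Let $P_{i,i-2}$ be an interval of metrics, broken along $Y_{i-1}$ at one end and along $\del B_{i-1}$ at the other. The second end is a free face. We call the part of a solution on $B_{i-1}$ \emph{inner} and the part on $V$ \emph{outer}.

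By Lemma~\ref{lem:psc}, only boundary-unstable points occur on $\del B_{i-1}$. An incoming end with a boundary-unstable limit does not contribute to boundary obstruction \cite[Section~24.4]{KM}. So the outer moduli spaces have the same strata as in the case of two ends, together with those where a trajectory breaks off on $S^3$. By counting dimensions, a boundary point over the free face consists of one isolated inner solution and one isolated outer solution $y$.

The linearization of the inner solution is invertible, and so is its part normal to the reducibles. It therefore has no effect on the rules for orienting reducible or obstructed solutions. The outward direction is that of increasing neck length. Hence the contribution of the boundary point to $\Omega^*_*$ or $\bar\Omega^*_*$ has the form
\begin{equation}\label{eq:contribution}
\Gamma\bigl(o(y)\,o_{\rm in}\bigr),
\end{equation}
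where $o_{\rm in}$ is the oriented path of the inner solution, and the oriented path $o(y)$, which includes the directions of translation and neck length, depends only on $y$.

By \eqref{eq:sigma}, an outer solution with limit $\fa_{-1-d_k}$, $k\ge0$, contributes in total
\begin{equation}\label{eq:defect}
(1+\sigma_k)\,\Gamma\bigl(o(y)\,o_k\bigr).
\end{equation}
This is zero for $k=0$. For $k\ge1$ we cancel it by adding further moduli spaces. The point $\fa_{-d_k}$ is then boundary-unstable, and the unique path over $(B_{i-1},\ft_k)$ ending there has index $-1$. Add one copy of $\R$ to its domain, and let $o_k^+$ be an orientation of the result. Let $v_1,v_2$ be the oriented paths of the two trajectories from $\fa_{-d_k}$ to $\fa_{-1-d_k}$.

\begin{lem}\label{lem:two}
We have $v_1o_k^+=v_2o_k^+$.
\end{lem}
\begin{proof}
The oriented paths over $(B_{i-1},\ft_k)$ form a coefficient system of rank one on $S^3$. By \eqref{eq:alternate}, the differentials along the tower with these coefficients are alternately $0$ and $\pm2$. The boundary of the one-dimensional moduli space on $B_{i-1}$ shows that $o_k$ is a cycle. So the preceding differential is $\pm2$.
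\end{proof}

For every $k\ge1$ and every path $z'$ over $V$ with limit $\fa_{-d_k}$ whose \spinc\ structure has $\sigma_k=+1$, we regard
\[
M_{z'}(\fa_{-d_k},\fa,V^*,\fb)
\]
as an \emph{auxiliary component} of $\breve M_z(\fa,\fb)$, where $z$ is the composite of $z'$ with the path of $o_k^+$. It has the correct dimension. We orient it by gluing with $o_k^+$, the extra copy of $\R$ standing for the neck length in $T_{i,i-2}$. The isolated points of the auxiliary components are included in the counts defining $D$.

The proof of Proposition~\ref{prop:boundary} applies to an auxiliary component, except that there are new boundary points $(v_1,y)$ and $(v_2,y)$. Like the boundary point formed by the solution on $B_{i-1}$ and $y$, each is obtained by gluing to $y$ an inner operator whose kernel is spanned by the neck length. So their contributions differ from $\Gamma(o(y)o_k)$ by signs independent of $y$, and these two signs agree by Lemma~\ref{lem:two}. Choose $o_k^+$ so that both are $-1$. The new points then cancel \eqref{eq:defect}. We have proved the following.

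\begin{prop}\label{prop:first}
The components of $\Omega^*_*$ and $\bar\Omega^*_*$ that lower the level by at most two vanish. In particular $\del H+H\del+ff=0$.
\end{prop}

\subsection{The second homotopy}
We take $i=3$; the other cases are identical. In the cyclic list
\[
Y_2,\quad Y_1,\quad\del B_2,\quad S,\quad\del B_1
\]
of hypersurfaces in $W_{30}$, consecutive members are disjoint. Let $P_{30}$ be the pentagon of metrics of \cite[Section~5]{KMOS}, with one edge broken along each of them. On the edge broken along $S$ we use the constant metric of Lemma~\ref{lem:U} on $U$, and the family $Q$ of Lemma~\ref{lem:family} on $N$. The two product faces share a vertex, so \eqref{eq:face} gives the same orientation of $P_{30}$ for both.

Over the edges broken along $\del B_m$, $m=1,2$, we add auxiliary components as before. They are the moduli spaces on $W_{30}\setminus B_m$, parametrized by the edge, with limit $\fa_{-d_k}$, for those \spinc\ structures whose restriction to $V$ has $\sigma_k=+1$. They are oriented by the same $o_k^+$. This defines $J$. The boundary points of the one-dimensional spaces are now of three kinds.

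\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The strata listed in the proof of Proposition~\ref{prop:boundary} give the monomials of $\Omega^*_*$ and $\bar\Omega^*_*$. The monomials involving an auxiliary point on $W_{31}$ or $W_{20}$ come from the auxiliary components on $W_{30}$, at the vertex where their edge meets a product face.
\item The points over the edges broken along $\del B_m$ cancel against the points where $v_1$ or $v_2$ breaks off an auxiliary component. The argument is that of Section~\ref{subsec:first}, since \eqref{eq:sigma} persists after composition with a path over the remaining elementary cobordism.
\item The remaining points are broken along $S$. By Lemma~\ref{lem:psc} the limit on $S$ is boundary-unstable. So each consists of an isolated outer solution $y$ on $U$ and an inner part, and it contributes a term \eqref{eq:contribution}. The inner part is either an isolated solution on $N$ over the family $Q$, or the formal piece $o_k^+$, $k\ge1$, followed by an isolated solution on $N\setminus B_m$.
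\end{enumerate}

Thus $L$ is given by $\bar\Omega$ or by \eqref{eq:squares}, where the operators $\Omega^*_*$, $\bar\Omega^*_*$ count the points (c), and only the level-preserving part of $D$ enters. It is a chain map because $D$ commutes with $D^2$.

\begin{prop}\label{prop:L}
The map $L:C_3\to C_0$ is chain homotopic to an isomorphism.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:L}}
Put $\fc=\fc^1_{-1}$ and $\fc'=\fc^0_{-1}$. Write $L=L_0+L'$, where $L_0$ collects the terms whose limit on $S$ is $\fc$. The path over $(N,\ft_k)$ underlying an inner part has index $-1$. By \eqref{eq:index}, its limit $\fc^\mu_j$ satisfies $-\mu-j=d_k$. So only $\ft_0$ and $\ft_{-1}$ contribute to $L_0$, and no auxiliary component does.

By \eqref{eq:index} and Lemma~\ref{lem:psc}, there is exactly one isolated solution on $X$, and its limit is $\fc$. Let $o_X$ be its oriented path. Since $G(X)=G(S)$, the only oriented paths over $X$ ending at $\fc$ are $\pm o_X$. Hence the subgroup $G'\subset\tilde G(S)$ fixing $o_X$ maps isomorphically to $G(S)$.

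\begin{lem}\label{lem:leading}
In the group generated by oriented paths, with $o+(-o)=0$, the sum of the inner parts with limit $\fc$ is a single oriented path $o_N$. Moreover $\Gamma(owo_N)=\Gamma(oo_N)$ for all $w\in G'$ and all oriented paths $o$ over $U$ with limit $\fc$.
\end{lem}
\begin{proof}
There are two trajectories from $\fc$ to $\fc'$, one above each half of the circle of flat connections. Let $w_1,w_2$ be their oriented paths. The boundary of the moduli space on $X$ with limit $\fc'$ gives $(w_1+w_2)o_X=0$. So $w_2=-w_1h$, where $h\in G'$ generates $G(S)/\{\pm1\}$. Since $G(N)=\{\pm1\}$, the oriented paths over $(N,\ft_k)$ ending at $\fc$ generate a free module of rank one over $\Z[h^{\pm1}]$.

For $k\in\{0,-1\}$, let $n_k$ be the sum of the inner parts in $\ft_k$ with limit $\fc$. The moduli space over $Q$ with limit $\fc'$ is one-dimensional and consists of reducibles. Its boundary gives
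\begin{equation}\label{eq:nk}
w_1(1-h)\,n_k=e^1_k+e^2_k .
\end{equation}
Here $e^m_k$ is the oriented path of the solution broken along $\del B_m$. This solution is unique by Lemma~\ref{lem:psc}: it is the isolated solution on $B_m$ followed by the solution on $N\setminus B_m$ from $\fa_{-1}$ to $\fc'$. The latter lies above the perturbation of the unique flat connection on the punctured $S^2\times D^2$, and does not depend on $k$.

We compare the paths of $e^1_k$ and $e^2_k$ by a holonomy computation, as in \cite[Lemma~5.10]{KMOS}. The line $\ell$ meets $N$ in two discs. One of them, $\ell_0$, is disjoint from $B_2$, and the other is disjoint from $B_1$. The number
\[
\theta=\frac i{4\pi}\int_{\ell_0}F_{A^t}
\]
determines the limiting flat connection modulo $\Z$, and we take it as the coordinate in Section~\ref{subsec:psc}. For a given limit, its value in $\R$ determines the path.

For the metric broken along $\del B_2$, the unperturbed connection is flat on $\ell_0$, so $\theta=0$. For the metric broken along $\del B_1$, it is flat on the other disc and extends flatly over $X$, so $\theta=\frac12\langle c_1(\ft_k),\ell\rangle$. This is $\frac12$ for one value of $k$ and $-\frac12$ for the other. After perturbation, $\theta$ follows the downward gradient flow of $\sin2\pi\theta$ along the end. The values $0$ and $-\frac12$ flow to $-\frac14$, and $\frac12$ flows to $\frac34$.

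So for one value of $k$ the two paths on the right of \eqref{eq:nk} coincide. As $1-h$ does not divide $2$, their orientations are opposite and $n_k=0$. For the other value they differ by $h^{\pm1}$, and \eqref{eq:nk} forces $n_k$ to be a single oriented path $o_N$.

The structures $\ft_0,\ft_{-1}$ on $N$ restrict on each $B_m$ to $\ft_0,\ft_{-1}$, in some order. Since $\sigma_0=-1$, we have $\Gamma(o'(e^m_0+e^m_{-1}))=0$ for every oriented path $o'$ over $U$ with limit $\fc'$. Take $o'=ow_1^{-1}$ and sum \eqref{eq:nk} over $k$ to obtain $\Gamma(oho_N)=\Gamma(oo_N)$. Finally, the lift of $-1$ in $G'$ fixes $o_N$ by Lemma~\ref{lem:commute}(a), because the Dirac operators on $X$ and on $N$ both have $L^2$ index zero. This lift and $h$ generate $G'$.
\end{proof}

\begin{lem}\label{lem:L0}
The map $L_0$ is chain homotopic to a map $\Psi$ that, for every critical point $\fa$, takes the summand $\Gamma(\fa)$ of $C_3$ isomorphically to the summand $\Gamma(\fa)$ of $C_0$.
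\end{lem}
\begin{proof}
Every oriented path over the cylinder $U\cup X$ has the form $oo_X$, where $o$ is an oriented path over $U$ that is unique up to $G'$. By Lemma~\ref{lem:leading}, the formula
\[
\Gamma'(oo_X)=\Gamma(oo_N)
\]
is well defined. It is compatible with composition at the two ends, since $o_X$ and $o_N$ both have index zero once the direction of $Q$ is included in $o_N$. So it is a coefficient system on the cylinder, restricting to $\Gamma$ on $Y_3$ and $Y_0$.

Apply Proposition~\ref{prop:boundary} to this cobordism alone, numbering its ends $2$ and $0$. Use an interval of metrics and perturbations, from the translation-invariant one to the one broken along $S$. Both faces are free. By \eqref{eq:contribution}, the broken face contributes the terms $\Gamma'(o(y)o_X)=\Gamma(o(y)o_N)$, which make up $L_0$. Over the other face the isolated solutions are the constant trajectories, and each acts by an element of $\Delta$. By \eqref{eq:squares} they contribute a diagonal isomorphism, which we call $-\Psi$. The identity for the square of the total operator reads $\del K+K\del=L_0-\Psi$, where $K$ is its component between the two levels.
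\end{proof}

\begin{lem}\label{lem:lower}
The map $\Psi+L'$ is bijective.
\end{lem}
\begin{proof}
Let $y$ be an outer solution contributing to $L'$, with limit $\fc^\mu_j$. Gluing in $X$ turns its path into a path $z$ over the cylinder, and raises the index by $-\mu-j\ge1$. In particular $L'$ preserves the \spinc\ structure on $Y_3=Y_0$, and we consider these structures one at a time.

For a torsion structure the complex is relatively $\Z$-graded, $\Psi$ has degree zero, and $L'$ is a sum of terms of negative degree. The geometric series for $(1+\Psi^{-1}L')^{-1}$ converges, because the complex is complete in the negative direction.

For a non-torsion structure there are finitely many critical points, all irreducible. On a loop, regarded as a \spinc\ structure on $S^1\times Y_0$, the topological energy is $-\pi^2c_1^2$ and the real index is $c_1^2/8$. So there is a function $\kappa$ on the critical points with
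\[
\mathcal E^{\rm top}(z)+8\pi^2\ind(z)=\kappa(\fa)-\kappa(\fb)
\]
for every path $z$ from $\fa$ to $\fb$. In our case $\ind(z)\ge1$. Also $\mathcal E^{\rm top}(z)=\mathcal E^{\rm top}(y)$, since the limit on $S$ extends flatly over $X$.

The equations are unperturbed on the slab of Lemma~\ref{lem:U}. There the topological energy equals the analytic energy, which is at least $-\frac1{16}\int s_-^2$; see \cite[Section~4.5]{KM}. On each of the three ends, $y$ is a downward gradient line of $\mathcal L+\beta f+\beta_0f_0$, where $\mathcal L$ is the Chern--Simons--Dirac functional, $f$ and $f_0$ are the perturbing functions, and $\beta$ and $\beta_0$ are cut-off functions of time. The energy there is twice the drop in $\mathcal L$, so it is at least $-C(\sup|f|+\sup|f_0|)$ for an absolute constant $C$.

We may therefore choose the metric on $U$, and then the perturbations, so that $\mathcal E^{\rm top}(y)\ge-1$ for every $y$. It follows that $\kappa(\fa)-\kappa(\fb)\ge8\pi^2-1>0$. Thus $\Psi^{-1}L'$ strictly lowers $\kappa$ and is nilpotent.
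\end{proof}

The chain map $L-\del K-K\del=\Psi+L'$ is an isomorphism. This proves Proposition~\ref{prop:L}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:first} and~\ref{prop:L} and Lemma~\ref{lem:detect}, the maps $f_*$ form a long exact sequence. The quasi-isomorphism $\psi=fH+Hf$ satisfies $f\psi-\psi f=HH\del-\del HH$, so $\psi_*$ commutes with $f_*$. Use $\psi_*$ to identify the homology of $C_{-1}$ with that of $C_2$. The sequence closes up to an exact triangle.
\end{proof}

\section{Examples}\label{sec:ex}
\subsection{Coefficients modulo two}
We have $R(M,\fs)\otimes\F_2=\F_2[G\times\Z]$. Let $A$ be an $\F_2[G]$-module, and let $\xi$ act trivially. A path $z$ then acts by $r(z)$, so the complexes and the maps $f$ are themselves three-periodic. For $A=\F_2$, the sum of the maps $f$ over all $\fs$ is the cobordism map of \cite{Li22}. This proves Corollary~\ref{cor:mod2}.

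In particular, let $(K_2,K_1,K_0)$ be a skein triple of links in a closed oriented $3$-manifold, null-homologous modulo two. The double branched covers of the three links correspond to one another by restriction to the complement of the ball. Summing over the covers gives the triangle for the groups of \cite[Section~2.3]{Li23}.

\subsection{Triples with a nonzero determinant}\label{subsec:small}
Each of the modules $\Z_+\oplus\Z_-$ and $\Z[g]$ has an involution $\xi$ that anticommutes with $g$. In the first it exchanges the summands, and in the second it sends $a+bg$ to $a-bg$. In particular neither module changes, up to isomorphism, when $g$ is replaced by $-g$.

Suppose $b_1^-(Y)=1$, and choose a fixed point $q$. For each \spinc\ structure choose an orientation $u$ of a generator of the group of components with value $1$ at $q$. This is the choice of sign in the introduction. If $u$ has index $n$, then $R(Y,\fs)$ is generated by $g$ and $u^{\pm1}$, with $g^2=1$ and $ug=(-1)^ngu$. It acts on both modules by $u\mapsto\xi^n$.

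\begin{proof}[Proof of Corollary~\ref{cor:Z}]
The hypothesis says that $G_0=\{\pm1\}$. So $R(M,\fs)$ is generated by $g$, $t^{\pm1}$ and $\xi^{\pm1}$ subject to \eqref{eq:relations}, and we may take $t(q)=1$. It acts on both modules with $t$ acting trivially. At most one $Y_i$ has $b_1^-=1$, and there $\varphi(u)=\pm t^{\pm1}\xi^n$. Change $\varphi$ to make all these signs positive, and apply Proposition~\ref{prop:signs} leaving that level unchanged. Now sum Theorem~\ref{thm:main} over $\fs$.
\end{proof}

\subsection{Quasi-alternating links}
\begin{cor}
If $K\subset S^3$ is quasi-alternating, then $\widetilde{\HMR}(K,\fs;\Z)\cong\Z$ for every $\fs$.
\end{cor}
\begin{proof}
For a link with nonzero determinant, the complex consists of one copy of $\Z[g]$ for each irreducible and for each point of one boundary-stable tower. In high degrees the differentials are as in \eqref{eq:alternate}, so the homology is finitely generated. Over any field $\F$ these differentials have rank one, and every chain group has even dimension. Hence the Euler characteristic is odd, and each of the $\det K$ \spinc\ structures has nonzero homology over $\F$.

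For the unknot the dimension is one. The triangle with $A=\F[g]$ and the inductive definition of quasi-alternating links \cite{OS} bound the total dimension by $\det K$. So each summand has dimension one over every field, and the universal coefficient theorem finishes the proof.
\end{proof}

\subsection{Why the coefficients are twisted}\label{subsec:sharp}
A coefficient system on $\tilde{\mathcal P}$ in which all paths act by isomorphisms is a representation of $\tilde\Pi$. This group contains an element of index one, which anticommutes with $g$ by \eqref{eq:g}. So no such system has fibre $\Z$, for any real skein triple, and the rank two in Corollary~\ref{cor:Z} is the smallest possible.

Nor is there a bound on the rank that works for all links. Consider the unlink with $m+1$ components. Its cover is the connected sum of $m$ copies of $S^1\times S^2$, formed along one fixed circle. Take the \spinc\ structure with $c_1=2$ on each $S^2$. The $m$ summands support gauge transformations $u_1,\dots,u_m$, each of index $\pm1$. By Lemma~\ref{lem:commute}, the units $g,u_1,\dots,u_m$ anticommute in pairs. So if a module over $R(Y,\fs)$ is free of finite rank over $\Z$, its rank is divisible by $2^{\lfloor(m+1)/2\rfloor}$.

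\end{document}
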